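\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\N}{{\mathcal N}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{corollary}{\bf Corollary}

\title[Extremal functions, discs and Harnack's inequality]{Siciak-Zahariuta extremal functions, \\ analytic discs and Harnack's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}  We give a short proof of L\'arusson and Sigurdsson's disc formula for the Siciak-Zahariuta extremal function of an open set in $\C^n$, connected or not.  The proof does not use Poletsky's theorem, and its main estimate is Harnack's inequality.  We also recover their second disc formula and prove a third one, about which they asked.
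\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
Let $\mathcal L$ be the Lelong class, consisting of the plurisubharmonic functions $v$ on $\C^n$ that satisfy $v\leq\log^+\|\cdot\|+C$ for some constant $C$.  The Siciak-Zahariuta extremal function of a set $X\subset\C^n$ is
$$V_X=\sup\{v\in\mathcal L: v\leq 0\text{ on }X\}.$$
A disc formula expresses this supremum, at a point $z$, as an infimum over analytic discs centred at $z$.

The prototype of such formulas is the theorem of Poletsky \cite{Poletsky}, also proved by Bu and Schachermayer \cite{BS}, which computes the largest plurisubharmonic minorant of an upper semicontinuous function from its averages over boundaries of discs.  For $V_X$, a disc formula was found by Lempert in the convex case (\cite{Momm}, Appendix) and by L\'arusson and Sigurdsson for connected open sets \cite{LS1}.  Magn\'usson \cite{Magnusson} has indicated another route to the connected case, through a theorem of L\'arusson and Poletsky \cite{LP}.  Disconnected sets call for discs that are discontinuous at the boundary.  The main theorem of L\'arusson and Sigurdsson's paper \cite{LS3} says that for every open $X\subset\C^n$ and every $z\in\C^n$,
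$$V_X(z)=\inf\{I(f):f\in\B_{\P^n}^X,\ f(0)=z\}.$$
The class $\B_{\P^n}^X$ and the functional $I$ are defined in Section 2.  Our purpose is to give a simpler proof of this result, which is Theorem \ref{main} below.

The only earlier proof known to us is the original one.  It starts from closed discs in $\P^n$ whose liftings to $\C^{n+1}$ have controlled norm on the circle, and glues the liftings by a construction from \cite{BS}.  The functional is estimated by an equidistribution lemma, also from \cite{BS}, and the zeros of the glued lifting are removed with a universal covering map.  The resulting disc is no longer closed, so the gluing only compares the envelopes of two different classes.  Plurisubharmonicity has to be supplied by Poletsky's theorem, and an exhaustion of $X$ finishes the argument.

We keep the gluing construction of \cite{BS}, applied as in \cite{LS3} with no gaps between the arcs, and dispense with the other steps.  We work with discs $f$ in $\C^n$, each accompanied by a harmonic function $p\geq 0$ such that $e^{-p}f$ is bounded, and we minimize $p(0)$.  The new observation is that the harmonic functions can be glued along with the discs, by an explicit formula whose nonnegativity is Harnack's inequality.  Gluing therefore takes our class of pairs into itself, and this shows directly that the envelope is plurisubharmonic.  Proving the sub-mean value inequality for an envelope by gluing nearly extremal discs is Poletsky's original strategy.  Unbounded discs in $\C^n$ were already used in this context in \cite{LS2} and \cite{LS3}, where they were obtained from discs in $\P^n$ after the formula had been proved.

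Sections 2 and 3 contain the whole proof of Theorem \ref{main}.  Section 4 is a supplement.  There we deduce the remaining principal results of \cite{LS3}, namely the formula in terms of Nevanlinna discs and the description of polynomial hulls.  We also show that the functional $J$ of \cite{LS1} computes $V_X$ for every open set when it is taken over a class of discs proposed in \cite{LS3}.  This was left open in Section 2 of that paper.

\medskip

Our notation follows \cite{LS3}.  The open unit disc is $\D$, its boundary is $\T$, and $\sigma$ is arc length on $\T$ with total mass $1$.  We identify $z\in\C^n$ with $[1,z]\in\P^n$.  An analytic disc is a holomorphic map $f$ defined on $\D$, and $f^*$ denotes its radial limit, where this exists.  The disc is closed if it extends holomorphically to a neighbourhood of $\overline\D$.  A lifting of a disc $f$ in $\P^n$ is a holomorphic map $\tilde f=(f_0,\dots,f_n):\D\to\C^{n+1}\setminus\{0\}$ with $f=[f_0,\dots,f_n]$.  For a functional $H$ on a class $\mathcal A$ of discs, we write
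$$E_{\mathcal A}H(z)=\inf\{H(f):f\in\mathcal A,\ f(0)=z\}.$$
The constant $-\infty$ counts as subharmonic.  If $X$ is empty, then both sides of each of our disc formulas equal $\infty$, so in the proofs $X$ is always nonempty.

\section{The disc functional}

\noindent
Let $X\subset\C^n$ be open.  The class $\B_{\P^n}^X$ consists of the analytic discs $f$ in $\P^n$ such that $f(0)\in\C^n$, $f$ has a bounded lifting, and $f^*\in X$ almost everywhere on $\T$.  For any bounded lifting $\tilde f$ we have $f_0(0)\neq 0$, so $f_0^*\neq 0$ and $f^*=[f_0^*,\dots,f_n^*]$ almost everywhere.  The functional of \cite{LS3} is
\begin{equation}\label{I}
I(f)=\inf_{\tilde f}\bigg(\int_\T\log|f_0^*|\,d\sigma-\log|f_0(0)|\bigg),
\end{equation}
the infimum being over all bounded liftings of $f$.  The expression in parentheses equals $-\log|\theta(0)|$, where $\theta$ is the inner factor of $f_0$.  (The infimum is attained, but we shall not need this.)

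One half of the disc formula comes from the sub-mean value property.  The argument is essentially that of \cite{LS3}, Proposition 2.

\begin{proposition}
\label{easy}
If $X\subset\C^n$ is open and $f\in\B_{\P^n}^X$, then $V_X(f(0))\leq I(f)$.
\end{proposition}

\begin{proof}  Let $v\in\mathcal L$ with $v\leq 0$ on $X$, and let $\tilde f$ be a bounded lifting of $f$.  Away from the isolated zeros of $f_0$, the function $w=v\circ f+\log|f_0|$ is subharmonic and satisfies $w\leq\log\|\tilde f\|+C$.  It therefore extends to a subharmonic function on $\D$ that is bounded above.  For almost every $\eta\in\T$, we have $f(r\eta)\in X$ for all $r$ near $1$, and then $w(r\eta)\leq\log|f_0(r\eta)|$.  Fatou's lemma gives
$$v(f(0))+\log|f_0(0)|=w(0)\leq\limsup_{r\to1-}\int_\T w(r\eta)\,d\sigma(\eta)\leq\int_\T\log|f_0^*|\,d\sigma.$$
Now take the supremum over $v$ and the infimum over $\tilde f$.
\end{proof}

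\section{A short proof of the disc formula}

\noindent
We turn to the main theorem of \cite{LS3}.

\begin{theorem}
\label{main}
For every open set $X\subset\C^n$,
$$V_X=E_{\B_{\P^n}^X}I.$$
\end{theorem}

Let $f$ be an analytic disc in $\C^n$ and $p\geq 0$ a harmonic function on $\D$.  We call the pair $(f,p)$ {\it admissible} if:
\begin{enumerate}
\item[(a)]  $e^{-p}f$ is bounded on $\D$.
\item[(b)]  There is a compact set $K\subset X$ such that for all but countably many $\eta\in\T$, the unrestricted limit $f^*(\eta)=\lim_{\D\ni\zeta\to\eta}f(\zeta)$ exists and lies in $K$.
\end{enumerate}
For $z\in\C^n$, set
$$u(z)=\inf\{p(0):(f,p)\text{ is admissible},\ f(0)=z\}\geq 0.$$
The next two lemmas show that $u$ is one of the competitors in the definition of $V_X$.

\begin{lemma}
\label{growth}
The function $u$ vanishes on $X$, satisfies $u\leq\log^+\|\cdot\|+C$ for some constant $C$, and is upper semicontinuous.
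\end{lemma}

\begin{proof}  A constant disc in $X$ forms an admissible pair with $p=0$, so $u=0$ on $X$.

Fix a closed ball $K\subset X$ with centre $c$ and radius $r>0$.  Given $z\in\C^n$, put
$$t=\log^+\frac{\|z-c\|}r,\qquad \psi(\zeta)=t\,\frac{1+\zeta}{1-\zeta},\qquad f=c+e^{\psi-t}(z-c),\qquad p=\Re\psi.$$
Then $p\geq0$ and $\|f-c\|\leq re^p$.  Both $f$ and $p$ extend continuously to $\T\setminus\{1\}$, and $p=0$ there, so $(f,p)$ is admissible.  Since $f(0)=z$, we get $u(z)\leq p(0)=t$.

Finally, if $(f,p)$ is any admissible pair, then so is $(f+y,p)$ for all small $y\in\C^n$.  Thus $u\leq p(0)$ near $f(0)$, which proves upper semicontinuity.
\end{proof}

\begin{lemma}
\label{submean}
For every closed analytic disc $h$ in $\C^n$,
$$u(h(0))\leq\int_\T u\circ h\,d\sigma.$$
\end{lemma}

This lemma takes the place of both Poletsky's theorem and Lemma 2 of \cite{LS3}.  We first explain how the theorem follows.

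\begin{proof}[Proof of Theorem \ref{main}]  By the two lemmas, $u\in\mathcal L$ and $u=0$ on $X$, so $u\leq V_X$.  If $(f,p)$ is admissible, choose a holomorphic function $F$ on $\D$ with $|F|=e^{-p}\leq 1$.  Then $(F,Ff)$ is a bounded lifting of $f$, so $f\in\B_{\P^n}^X$, and $I(f)\leq-\log|F(0)|=p(0)$ by (\ref{I}).  Together with Proposition \ref{easy}, this gives
$$V_X\leq E_{\B_{\P^n}^X}I\leq u\leq V_X,$$
so the three functions are equal.
\end{proof}

\begin{proof}[Proof of Lemma \ref{submean}]  Since $u\circ h$ is upper semicontinuous, it suffices to show that $u(h(0))\leq\int_\T\chi\,d\sigma$ for every continuous function $\chi$ on $\T$ with $\chi>u\circ h$.

For each $\eta\in\T$, there is an admissible pair $(f,p)$ with $f(0)=h(\eta)$ and $p(0)<\chi(\eta)$.  With $K$ as in (b), the conditions $p(0)<\chi(\zeta)$ and $h(\zeta)+K-f(0)\subset X$ hold for $\zeta=\eta$, and hence for all $\zeta$ in a neighbourhood of $\eta$ in $\T$.  Divide $\T$ into $k\geq 2$ equal closed arcs $A_1,\dots,A_k$, so short that each lies in one of these neighbourhoods.  We obtain admissible pairs $(f_j,p_j)$, with compact sets $K_j$, such that
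$$p_j(0)<\chi\text{ on }A_j,\qquad L_j:=h(A_j)+K_j-f_j(0)\subset X.$$
The sets $L_j$ are compact.

If $a$, $b$ are the endpoints of $A_j$, then $\log\frac{\zeta-a}{\zeta-b}$ maps $\D$ onto a strip, and the two open arcs between $a$ and $b$ onto its edges.  Composing with an affine map, we get a function $\phi_j$, holomorphic near $\overline\D\setminus\{a,b\}$, whose real part $\omega_j$ lies between $0$ and $1$ on $\D$, equals $0$ on the interior of $A_j$, and equals $1$ on $\T\setminus A_j$.  By the mean value property, $\omega_j(0)=1-\sigma(A_j)$.  For $m>0$, the function $\alpha_j(\zeta)=\zeta e^{-2m\phi_j(\zeta)}$ maps $\D$ into $\D$ and fixes $0$.  Define
$$g=h+\sum_{j=1}^k\big(f_j\circ\alpha_j-f_j(0)\big),\qquad q=\sum_{j=1}^k\big(p_j\circ\alpha_j-p_j(0)\,\omega_j\tanh m\big).$$
Then $g$ is holomorphic, $q$ is harmonic, and $g(0)=h(0)$.  We check that $(g,q)$ is admissible when $m$ is large.

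Harnack's inequality, the bound $|\alpha_j|\leq e^{-2m\omega_j}$, and the concavity of $\tanh$ on $[0,\infty)$ give
$$p_j\circ\alpha_j\ \geq\ p_j(0)\,\frac{1-|\alpha_j|}{1+|\alpha_j|}\ \geq\ p_j(0)\tanh(m\omega_j)\ \geq\ p_j(0)\,\omega_j\tanh m.$$
So every summand of $q$ is nonnegative.  Hence $q\geq 0$ and $q\geq p_j\circ\alpha_j-p_j(0)$ for each $j$.  Since each $e^{-p_j}f_j$ is bounded, so is $e^{-q}g$.  This is (a).

On the interior of $A_j$ we have $|\alpha_j|=1$, while $|\alpha_l|=e^{-2m}$ for $l\neq j$.  Being holomorphic and nonconstant, $\alpha_j$ has countable fibres.  By (b) for $f_j$, it follows that at all but countably many $\eta\in A_j$, the disc $g$ has the unrestricted limit
$$\Big(h(\eta)+f_j^*(\alpha_j(\eta))-f_j(0)\Big)+\sum_{l\neq j}\big(f_l(\alpha_l(\eta))-f_l(0)\big),$$
with the first term in $L_j$.  The remaining sum tends to $0$ as $m\to\infty$, uniformly in $\eta$, because each $f_l$ is continuous at $0$.  Thus, if $K$ is a compact neighbourhood of $L_1\cup\dots\cup L_k$ in $X$, then (b) holds for $g$ once $m$ is large.

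Consequently, for all large $m$,
$$u(h(0))\leq q(0)=\sum_{j=1}^k p_j(0)\big(1-(1-\sigma(A_j))\tanh m\big).$$
As $m\to\infty$, the right-hand side tends to $\sum_j\sigma(A_j)\,p_j(0)\leq\int_\T\chi\,d\sigma$.
\end{proof}

\section{Two more disc formulas and polynomial hulls}

\noindent
The equality $V_X=u$ obtained above has further consequences.  To derive them we use the following classical facts (\cite{Garnett}, Chapter II, Sections 5 and 6).  A singular function is one of the form $s(\zeta)=\exp\int_\T\frac{\zeta+\eta}{\zeta-\eta}\,d\mu(\eta)$, where $\mu$ is a finite positive measure, singular with respect to $\sigma$.  Its mass is $\mu(\T)=-\log s(0)$.  A nonzero function in the Nevanlinna class has a factorization $Bhs/t$, unique up to unimodular constants, with $B$ a Blaschke product (possibly constant), $h$ outer, and $s$, $t$ singular with mutually singular measures.  We have $t=1$ exactly when the function is a bounded function divided by a bounded outer function.  By Smirnov's theorem, such a quotient is bounded if its boundary values are essentially bounded.  By Frostman's theorem, every inner function is a uniform limit of Blaschke products.

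Following \cite{LS3}, let $\N_X$ be the class of analytic discs $f=(f_1,\dots,f_n)$ in $\C^n$ with Nevanlinna components and with $f^*\in X$ almost everywhere.  Write $f_j=B_jh_js_j/t_j$, with the convention that $s_j=t_j=1$ if $f_j=0$.  The negative mass $\nu(f)$ is the mass of the least upper bound of the measures of $t_1,\dots,t_n$.  The subclass $\N_X^-$ is defined by $s_1=\dots=s_n=1$.

Also, let $\mathcal C_X$ consist of those $f\in\B_{\P^n}^X$ that have a bounded lifting whose zeroth component is a Blaschke product $B$.  For such a disc, $J(f)=-\log|B(0)|$ is the sum of $-\log|\zeta|$ over the points $\zeta$, counted with multiplicity, at which $f$ meets the hyperplane at infinity.

\begin{theorem}
\label{more}
For every open set $X\subset\C^n$,
$$V_X=E_{\N_X}\nu=E_{\N_X^-}\nu=E_{\mathcal C_X}J.$$
\end{theorem}

The first two equalities are Theorem 2 of \cite{LS3}, from which we borrow the idea of applying Frostman's theorem to the singular numerators.  Applying it to a denominator gives the third equality, which answers the question mentioned in the introduction.

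\begin{proof}  On $\mathcal C_X$ we have $I\leq J$ by (\ref{I}).  If $f\in\N_X$, let $t$ be the singular function given by the least upper bound of the measures of $t_1,\dots,t_n$.  There is a bounded outer function $H$ such that $(Ht,Htf)$ is a bounded lifting of $f$, so $f\in\B_{\P^n}^X$ and $I(f)\leq-\log t(0)=\nu(f)$.  By Proposition \ref{easy}, all three envelopes are at least $V_X$.  It remains to show that they are at most $u$.

Let $(f,p)$ be admissible, with compact set $K$, and let $F$ be holomorphic with $|F|=e^{-p}$.  Write $F$ as the product of a singular function $s$ and an outer function of modulus at most $1$.  Then $-\log s(0)\leq p(0)$.  Since $Ff$ and $f^*$ are bounded, so is $sf$, by Smirnov's theorem.  By uniqueness of factorization, the measure of $s$ dominates that of each $t_j$, so $\nu(f)\leq p(0)$.

Let $0<\delta<1$ and let $\tau$ be any singular function.  Since $\tau(0)\neq0$, Frostman's theorem provides a constant multiple $\hat\tau$ of a Blaschke product with $\hat\tau(0)=\tau(0)$ and $|\hat\tau-\tau|<\delta$ on $\D$.  The quotient $\hat\tau/\tau$ equals $1$ at the origin and is within $\delta$ of $1$ almost everywhere on $\T$.  As $K$ is compact, if $\delta$ is small, we may multiply or divide each component of $f$ by such a quotient without moving the centre, and almost all boundary values will stay in $X$.

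First, multiply $f_j$ by $\hat s_j/s_j$ for each $j$.  The result is a disc in $\N_X^-$ with negative mass $\nu(f)\leq p(0)$.  Hence $E_{\N_X}\nu\leq E_{\N_X^-}\nu\leq u$.

Second, let $g=sf/\hat s$, and write $\hat s=cB$ with $B$ a Blaschke product, so that $0<|c|\leq1+\delta$.  Divide the bounded map $(B,sf/c)$ by the Blaschke product of the common zeros of its components, counted with multiplicity.  This gives a bounded lifting of $g$ whose zeroth component is a subproduct of $B$.  Thus $g\in\mathcal C_X$ and
$$J(g)\leq-\log|B(0)|=\log|c|-\log s(0)\leq\delta+p(0).$$
Letting $\delta\to0$, we conclude that $E_{\mathcal C_X}J\leq u$.
\end{proof}

The description of polynomial hulls in \cite{LS3}, Corollary 1, follows as it does there, with one additional equivalent condition.

\begin{corollary}
For a compact set $K\subset\C^n$ and a point $a\in\C^n$, the following conditions are equivalent.
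\begin{enumerate}
\item[(i)]  The polynomial hull of $K$ contains $a$.
\item[(ii)]  For each open $U\supset K$, there are discs in $\N_U^-$ (equivalently, in $\N_U$) with centre $a$ and arbitrarily small negative mass.
\item[(iii)]  For each open $U\supset K$, there are discs $f\in\mathcal C_U$ with centre $a$ and $J(f)$ arbitrarily small.
\end{enumerate}
\end{corollary}

\begin{proof}  By Theorem \ref{more}, both (ii) and (iii) say that $V_U(a)=0$ for all open $U\supset K$.  This follows from (i), because $v(a)\leq\sup_Kv$ for every plurisubharmonic function $v$ on $\C^n$ when $a$ is in the hull (\cite{Hormander}, Theorem 4.3.4).  If (i) fails, take a polynomial $P$ of degree $d\geq1$ with $|P|<1$ on $K$ and $|P(a)|>1$.  For $U=\{|P|<1\}$ we then have $V_U(a)\geq d^{-1}\log|P(a)|>0$.
\end{proof}

\end{document}
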